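\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introremark}{Remark}
\newtheorem*{introexample}{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bL}{\mathbf L}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\op}{\mathrm{op}}
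\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\title{Weak Cocompactness and Presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gei\ss, P\"utzst\"uck and Ramzi proved that $\kappa$-cocompact objects of a presentable $\infty$-category are subterminal. We show that either half of cocompactness, the existence or the uniqueness of factorizations up to homotopy, already forces this, and that it need only be tested on one explicit poset. We also prove a version for triangulated categories without models: a non-zero triangulated category and its opposite are never both well generated. Finally, we address their question on $\kappa$-cosumpact objects in presentable stable $\infty$-categories. Given a strongly compact cardinal, these objects all vanish if and only if there is a proper class of measurable cardinals.
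\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By a theorem of Gabriel and Ulmer \cite[Satz 7.13]{GU}, the opposite of a presentable category is presentable only when the category is a complete lattice. Gei\ss, P\"utzst\"uck and Ramzi recently extended this to $\infty$-categories. They deduce it from their main theorem, which says that a $\kappa$-cocompact object $Y$ of a presentable $\infty$-category is $(-1)$-truncated \cite[Theorem 5.9]{GPR}.

On homotopy classes, cocompactness makes two demands. Every map from a $\kappa$-cofiltered limit to $Y$ should factor through some stage, and two such factorizations should agree at a later stage. Our main result is that each demand alone is enough. To state it, write $\kappa^{+n}$ for the $n$-th successor of a regular cardinal $\kappa$, and give
\[
D_\kappa\coloneqq\prod_{n<\omega}\kappa^{+n}
\]
the coordinatewise order. We say that $\cC$ \emph{has enough $\kappa$-compact objects} if the functors $\map_\cC(K,-)$, for $K$ $\kappa$-compact, are jointly conservative. Every $\kappa$-presentable $\infty$-category has this property.

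\begin{introtheorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $\cC$ be a bicomplete $\infty$-category with enough $\kappa$-compact objects, and let $Y\in\cC$. Suppose that the comparison map
\[
\colim_{d\in D_\kappa}\pi_0\map_\cC(X_d,Y)\longrightarrow\pi_0\map_\cC(\lim_d X_d,Y)
\]
is surjective for every $X_\bullet\colon D_\kappa^\op\to\cC$, or that it is injective for every such $X_\bullet$. Then $Y$ is $(-1)$-truncated.

More generally, any functor $F\colon\cC^\op\to\Set$ satisfying one of these two conditions in place of $\pi_0\map_\cC(-,Y)$ takes the same value on any two parallel morphisms.
\end{introtheorem}

Since $D_\kappa$ is $\kappa$-directed, \cite[Theorem 5.9]{GPR} follows after enlarging $\kappa$ so that $\cC$ is $\kappa$-presentable.

\begin{introremark}
The surjective case appears to be new for ordinary categories as well. It is a theorem of ZFC. In contrast, if one only asks for factorizations through small subproducts of products, the corresponding statement is equivalent to a large cardinal axiom \cite[Theorem 6.23]{GPR}.
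\end{introremark}

\begin{introexample}
The $\kappa$-compact objects are allowed to form a proper class. For instance, the derived $\infty$-category of condensed abelian groups, without a cardinal cutoff, has enough compact objects. So it has no non-zero $\kappa$-cocompact object for any $\kappa$.
\end{introexample}

The proof uses neither base points nor phantom maps. In Section \ref{sec:tails} we show, by induction along Postnikov towers, that a limit over $D_\kappa$ turns any accessible functor on sets into one that is constant on non-empty sets. The injective case follows at once. For the surjective case, we use this in Section \ref{sec:main} to write the source of a locally split map as a $D_\kappa$-indexed limit of objects under its target.

A triangulated category has no cofiltered limits to test against, so only products are available. Following \cite{GPR}, call an object \emph{$\lambda$-cosumpact} if every map to it from a product factors through a subproduct with fewer than $\lambda$ factors. Call a class $\cY$ of objects \emph{countably coperfect} if the maps annihilated by $\Hom(-,Y)$ for all $Y\in\cY$ are closed under countable products. In Section \ref{sec:triangulated} we prove the following, with no enhancement assumed.

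\begin{introtheorem}[Theorem \ref{thm:triangulated}]\label{intro:triangulated}
In a well generated triangulated category $\cT$, every countably coperfect class of $\lambda$-cosumpact objects consists of zero objects. In particular, if $\cT^\op$ is also well generated, then $\cT=0$.
\end{introtheorem}

It is left open in \cite[Remark 6.7]{GPR} whether, for uncountable $\kappa$, all $\kappa$-cosumpact objects of a presentable stable $\infty$-category are zero. This amounts to dropping coperfectness. In Section \ref{sec:large} we show that the answer depends on set theory.

\begin{introtheorem}[Theorem \ref{thm:large}]\label{intro:large}
Assume that there is a strongly compact cardinal. Then the following are equivalent:
\begin{enumerate}
\item The measurable cardinals form a proper class.
\item For all regular $\kappa$, the $\kappa$-cosumpact objects of every presentable stable $\infty$-category are zero.
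\item The $\aleph_1$-cosumpact objects of every presentable stable $\infty$-category are zero.
\end{enumerate}
\end{introtheorem}

\begin{introremark}
It follows that ZFC does not prove (2) or (3), provided a strongly compact cardinal is consistent; see Remark \ref{rem:consistency}. The cardinal $\aleph_1$ is optimal, since $\aleph_0$-cosumpact objects of presentable stable $\infty$-categories always vanish \cite[Remark 6.7]{GPR}.
\end{introremark}

\subsection*{Relation to previous work}
\begin{itemize}
\item Tails, the use of increasing cardinals, and the passage to an infinite product of index categories all come from \cite[Sections 2 and 5]{GPR}. For pointed presentable $\cC$, and with all $\kappa$-cofiltered shapes allowed, the injective case of Theorem \ref{intro:main} can be read off from the proof of \cite[Proposition 5.8]{GPR}. That proof makes essential use of injectivity.

\item Lemma \ref{lem:hybrid} abstracts the argument of \cite[Theorem 2.2]{GPR}, and is close to Trnkov\'a's treatment of distinguished elements of set functors \cite{Trn}. The reduced power in the proof of Theorem \ref{thm:main} plays the role of the ultrapower in \cite[Lemma 6.22]{GPR}.

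\item Neeman proved the last assertion of Theorem \ref{intro:triangulated} for compactly generated $\cT$ \cite[Appendix E.1]{Nee}, and \cite[Corollary 5.10]{GPR} gives its analogue for stable $\infty$-categories. We know of no earlier proof in general. Like \cite{GPR}, we play a supply of phantom maps against the nilpotence theorem of Muro--Ravent\'os \cite[Corollary 6.4.8]{MR}. The new step is to construct these maps from products and cones.

\item In Theorem \ref{intro:large}, the implication $(1)\Rightarrow(2)$ is contained in \cite[Theorem 6.23]{GPR}. Our counterexample rests on a derived form of Isbell's theorem on $\Set^\op$ (see \cite[Theorem A.5]{AR}). Bergfalk and Lambie-Hanson used strongly compact cardinals to trivialize cocycles on ordinals \cite[Section 3]{BL1}. Computing maps out of a product as a derived limit over a product of posets follows the reduction of Clausen--Scholze recorded in \cite[Section 2.2]{BL2}.
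\end{itemize}

\subsection*{Conventions \& Terminology}
\begin{itemize}
\item We follow \cite{HTT}, write $\An$ for the $\infty$-category of anima, and take all $\infty$-categories to be locally small. The letters $\kappa,\lambda$ denote regular cardinals.
\item For $d$ in a poset $D$, we put $\up d\coloneqq\{e\in D\mid e\ge d\}$. An inverse system over $D$ is a functor on $D^\op$.
\item In $\An$, homotopy groups commute with products and filtered colimits, $\lambda$-small limits commute with $\lambda$-filtered colimits, and Postnikov towers converge. We use these facts freely.
\item In a stable $\infty$-category, our definition of $\lambda$-cosumpactness agrees with \cite[Definition 6.1]{GPR}. Indeed, projections onto subproducts have sections, and higher homotopy groups are reached by shifting the factors.
\end{itemize}

\section{Tails of accessible functors}\label{sec:tails}

In this section, we prove the statement about functors on sets from which both cases of Theorem \ref{intro:main} are deduced.

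\begin{definition}
Let $\cC$ be a complete $\infty$-category and $H\colon\Set\to\cC$ a functor. Define functors $L_\lambda H$ and $\bL_\kappa H$ from $\Set$ to $\cC$ by
\[
L_\lambda H(T)\coloneqq\lim_{\alpha\in\lambda^\op}H([\alpha,\lambda)\times T),
\qquad
\bL_\kappa H(T)\coloneqq\lim_{d\in D_\kappa^\op}H(\up d\times T),
\]
with transition maps induced by the inclusions.
\end{definition}

\begin{lemma}\label{lem:hybrid}
Let $G\colon\Set\to\Set$ preserve $\lambda$-filtered colimits, let $r\colon T\to T$ be any map of sets, and let $(x_\alpha)_\alpha\in L_\lambda G(T)$. Then $G(\id\times r)(x_\alpha)=x_\alpha$ for all $\alpha<\lambda$.
\end{lemma}
\begin{proof}
Fix $\alpha$. There is some $\beta$ with $\alpha<\beta<\lambda$ such that $x_\alpha$ lies in the image of $G([\alpha,\beta)\times T)$. Being the image of $x_\beta$, it also lies in the image of $G([\beta,\lambda)\times T)$. Let $h$ be the self-map of $[\alpha,\lambda)\times T$ which is the identity on $[\alpha,\beta)\times T$ and $\id\times r$ on $[\beta,\lambda)\times T$. The first description of $x_\alpha$ gives $G(h)(x_\alpha)=x_\alpha$. The second gives $G(h)(x_\alpha)=G(\id\times r)(x_\alpha)$.
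\end{proof}

\begin{definition}
Let $n\ge-1$. A functor $H\colon\Set\to\An$ is \emph{$n$-constant} if the projection $H(S\times T)\to H(S)$ has $n$-truncated fibers for all sets $S$ and all non-empty sets $T$.
\end{definition}

A functor with $n$-truncated values is $n$-constant. The projections in the definition have sections, so for a $(-1)$-constant functor they are equivalences.

\begin{lemma}\label{lem:drop}
Let $H\colon\Set\to\An$ preserve $\lambda$-filtered colimits.
\begin{enumerate}
\item The functor $L_\lambda H$ preserves $\lambda^+$-filtered colimits.
\item If $H$ is $n$-constant for some $n\ge0$, then $L_\lambda H$ is $(n-1)$-constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $\lambda^\op$ is $\lambda^+$-small. For (2), fix $S$, $T$ and a point $t_0\in T$. Consider the projections
\[
p_\alpha\colon E_\alpha\coloneqq H([\alpha,\lambda)\times S\times T)\longrightarrow B_\alpha\coloneqq H([\alpha,\lambda)\times S),
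\]
and let $s_\alpha$ be the section of $p_\alpha$ determined by $t_0$. The fiber of $\lim p_\alpha$ over a point $(x_\alpha)_\alpha$ is $Z=\lim_\alpha Z_\alpha$, where $i_\alpha\colon Z_\alpha\to E_\alpha$ is the fiber of $p_\alpha$ over $x_\alpha$. Each $Z_\alpha$ is $n$-truncated, hence so is $Z$. It remains to show that $\pi_n(Z,y)$ is trivial for every point $y=(y_\alpha)_\alpha$ of $Z$. For $n=0$, this is meant as a pointed set.

The anima $\Omega^n_{y_\alpha}Z_\alpha$ are discrete, so $\pi_n(Z,y)=\lim_\alpha\pi_n(Z_\alpha,y_\alpha)$. It therefore suffices to show that the components $z_\alpha$ of any pointed map $z\colon\mathbb S^n\to Z$ from the $n$-sphere are null.

Apply Lemma \ref{lem:hybrid} to the functor $G=\pi_0\map(\mathbb S^n,H(-))$, the self-map $(s,t)\mapsto(s,t_0)$ of $S\times T$, and the family $([i_\alpha z_\alpha])_\alpha$. We find that $i_\alpha z_\alpha$ is freely homotopic to $s_\alpha p_\alpha i_\alpha z_\alpha$, which is the constant map at $s_\alpha(x_\alpha)$. This has two consequences for the exact sequence
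\[
\pi_{n+1}(E_\alpha,y_\alpha)\to\pi_{n+1}(B_\alpha,x_\alpha)\xrightarrow{\partial}\pi_n(Z_\alpha,y_\alpha)\to\pi_n(E_\alpha,y_\alpha).
\]
First, $[z_\alpha]$ has trivial image on the right, so it lies in the image of $\partial$. Second, $y_\alpha$ lies in the same component of $E_\alpha$ as $s_\alpha(x_\alpha)$. The left map is surjective at the base point $s_\alpha(x_\alpha)$, and hence also at $y_\alpha$. Thus $\partial$ is trivial, and so is $[z_\alpha]$.
\end{proof}

\begin{theorem}\label{thm:constant}
Let $\cC$ be a bicomplete $\infty$-category with enough $\kappa$-compact objects, and let $H\colon\Set\to\cC$ preserve $\kappa$-filtered colimits. Then $\bL_\kappa H(T)\to\bL_\kappa H(*)$ is an equivalence for every non-empty set $T$.
\end{theorem}
\begin{proof}
Applying $\map_\cC(K,-)$ for $\kappa$-compact $K$ reduces us to $\cC=\An$. There $H\simeq\lim_m\tau_{\le m}H$, each $\tau_{\le m}H$ preserves $\kappa$-filtered colimits, and $\bL_\kappa$ commutes with limits. So we may assume that $H$ has $m$-truncated values for some $m\ge0$.

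Put $H_0\coloneqq H$ and $H_{j+1}\coloneqq L_{\kappa^{+j}}H_j$. By Lemma \ref{lem:drop} and induction, for $j\le m+1$ the functor $H_j$ preserves $\kappa^{+j}$-filtered colimits and is $(m-j)$-constant. In particular, $H_{m+1}$ is $(-1)$-constant. Since $\up d=\prod_j[d_j,\kappa^{+j})$, taking the limit over the coordinates $d_0,\dots,d_m$ first gives
\[
\bL_\kappa H(T)\simeq\lim_{(d_j)_{j>m}}H_{m+1}\Big(\prod_{j>m}[d_j,\kappa^{+j})\times T\Big),
\]
naturally in $T$. The map in question is thus a limit of equivalences.
\end{proof}

\section{Locally split maps and Theorem \ref{intro:main}}\label{sec:main}

In this section, we apply Theorem \ref{thm:constant} to coproducts and to wide pushouts. Throughout, $\cC$ is a bicomplete $\infty$-category with enough $\kappa$-compact objects. We abbreviate $D\coloneqq D_\kappa$ and $\bL\coloneqq\bL_\kappa$.

\begin{proposition}\label{prop:equalize}
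For $X\in\cC$, let $\varepsilon\colon\lim_{d\in D^\op}\coprod_{\up d}X\to X$ be induced by the fold maps. Then $f\varepsilon\simeq g\varepsilon$ for any two maps $f,g\colon X\to X'$.
\end{proposition}
\begin{proof}
Let $H(S)\coloneqq\coprod_SX$. The projections $\up d\times T\to T$ define a natural transformation $\bL H\to H$, whose component at $*$ is $\varepsilon$. The two inclusions $i_0,i_1\colon *\to\{0,1\}$ induce sections of the map $\bL H(\{0,1\})\to\bL H(*)$. This map is an equivalence by Theorem \ref{thm:constant}, so $\bL H(i_0)\simeq\bL H(i_1)$. By naturality $H(i_0)\varepsilon\simeq H(i_1)\varepsilon$. Now compose with $(f,g)\colon X\amalg X\to X'$.
\end{proof}

\begin{definition}
A map $B\to B'$ is \emph{locally split} if it is a $\kappa$-filtered colimit, in $\cC_{B/}$, of maps $B\to B_j$ that admit retractions. The retractions need not be compatible.
\end{definition}

\begin{proposition}\label{prop:descent}
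Let $B\to B'$ be locally split, and let $H(S)\in\cC$ be the coproduct of $S$ copies of $B'$, formed in $\cC_{B/}$. Then the canonical map
\[
B\longrightarrow\lim_{d\in D^\op}H(\up d)
\]
is an equivalence.
\end{proposition}
\begin{proof}
Write $[p]=\{0,\dots,p\}$ and $[-1]=\emptyset$, so that $H([-1])=B$. We first claim that, for every set $S$, the coaugmented cosimplicial object $H(S\times[\bullet])$ is a limit diagram.

Define $H_j$ from $B\to B_j$ in the same way as $H$, so that $H\simeq\colim_jH_j$. Then $H_j(S\times[\bullet])$ is the \v Cech conerve of $B\to H_j(S)$. This map has a retraction, so the conerve is split. Hence, for $\kappa$-compact $K$ and $m\ge0$, the diagram
\[
\tau_{\le m}\map_\cC(K,H(S\times[\bullet]))
\]
is a filtered colimit of split coaugmented cosimplicial $m$-truncated anima. Split diagrams are limit diagrams \cite[Lemma 6.1.3.16]{HTT}. On $m$-truncated anima, $\Tot$ agrees with the partial totalization $\Tot_{m+1}$, which is a finite limit and so commutes with filtered colimits. Thus the displayed diagram is a limit diagram. Taking the limit over $m$ and letting $K$ vary proves the claim.

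Now put $S=\up d$ and pass to the limit over $d$. This gives $B\simeq\bL H(\emptyset)\simeq\Tot\bL H([\bullet])$. The functor $H$ preserves filtered colimits, so by Theorem \ref{thm:constant} all structure maps of the cosimplicial object $([p]\mapsto\bL H([p]))_{p\ge0}$ are equivalences. As the simplex category is weakly contractible, its totalization is $\bL H([0])=\lim_dH(\up d)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $F\colon\cC^\op\to\Set$ be a functor. Suppose that the comparison maps
\[
\colim_{d\in D}F(X_d)\longrightarrow F(\lim_dX_d),\qquad X_\bullet\colon D^\op\to\cC,
\]
are all injective or are all surjective. Then $F(f)=F(g)$ for all parallel maps $f,g$ in $\cC$. If $F=\pi_0\map_\cC(-,Y)$, then $Y$ is $(-1)$-truncated.
\end{theorem}
\begin{proof}
Write $f^*$ for $F(f)$. Fix $f,g\colon W\to X$ and $x\in F(X)$.

\emph{The injective case.} By Proposition \ref{prop:equalize}, the elements $f^*x$ and $g^*x$ have the same image in $F(\lim_d\coprod_{\up d}W)$. They therefore have the same image in $F(\coprod_{\up d}W)$ for some $d$. The fold map has a section, so $f^*x=g^*x$.

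\emph{The surjective case.} We first show that $F(B')\to F(B)$ is surjective whenever $B\to B'$ is locally split. By Proposition \ref{prop:descent} and the hypothesis, every element of $F(B)$ lifts to some $F(H(\up d))$. The map $B\to H(\up d)$ factors through $B\to B'$, so the element lifts to $F(B')$.

Now form the reduced power $Q\coloneqq\colim_{d\in D}X^{\up d}$ along the projections. Let $q\colon X^D=X^{\up0}\to Q$ be the canonical map and $\Delta\colon X\to X^D$ the diagonal. Each diagonal $X\to X^{\up d}$ has a retraction, so $q\Delta$ is locally split. Hence $x=(q\Delta)^*x'$ for some $x'\in F(Q)$.

Since $D$ has no maximal element, it is the directed union of the sets $D\setminus\up d$. Thus $X^D\simeq\lim_dX^{D\setminus\up d}$. A second use of the hypothesis provides $d\in D$ and $x''\in F(X^{D\setminus\up d})$ with
\[
q^*x'=\pr^*x'',\qquad\text{where }\pr\colon X^D\to X^{D\setminus\up d}.
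\]
Let $h\colon W\to X^D$ have components $f$ on $\up d$ and $g$ elsewhere. As $q$ factors through $X^{\up d}$, we have $qh\simeq q\Delta f$. We also have $\pr\,h\simeq\pr\,\Delta g$. Therefore
\[
f^*x=h^*q^*x'=h^*\pr^*x''=(\Delta g)^*\pr^*x''=(\Delta g)^*q^*x'=g^*x.
\]

\emph{The representable case.} Taking $x=\id_Y$ shows that any two maps from an object to $Y$ are homotopic. Suppose that $M\coloneqq\map_\cC(W,Y)$ is non-empty. Then $\map(M,M)\simeq\map_\cC(M\otimes W,Y)$ is connected. So $\id_M$ is homotopic to a constant map, and $M$ is contractible.
\end{proof}

\begin{remark}
If the mapping anima of $\cC$ are $m$-truncated, the same proofs work with $D$ replaced by $\kappa\times\kappa^+\times\dots\times\kappa^{+m}$. For ordinary categories it thus suffices to test on chains of length $\kappa$. We do not know whether chains suffice in general.
\end{remark}

\section{The case of triangulated categories}\label{sec:triangulated}

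In this section, we prove Theorem \ref{intro:triangulated}. We use Krause's characterization \cite{Kr1} of Neeman's notion. A triangulated category $\cT$ with coproducts is \emph{well generated} if there are a regular cardinal $\kappa$ and a set $\cG$ of objects, closed under $\Sigma^{\pm1}$, such that:
\begin{enumerate}
\item[(G1)] an object $X$ with $\Hom(G,X)=0$ for all $G\in\cG$ is zero;
\item[(G2)] the \emph{phantom} maps, meaning those annihilated by $\Hom(G,-)$ for all $G\in\cG$, are closed under coproducts;
\item[(G3)] every map from some $G\in\cG$ to a coproduct factors through fewer than $\kappa$ summands.
\end{enumerate}
Condition (G2) is usually stated for the maps that become surjective under all $\Hom(G,-)$. Completing maps to triangles shows that the two forms are equivalent. By Brown representability, $\cT$ also has products.

Fix such $\cT$, $\cG$ and $\kappa$. Let $\Ph^n$ be the ideal of composites of $n$ phantom maps, and put $\Ph^\infty\coloneqq\bigcap_n\Ph^n$. The next lemma is due to Muro--Ravent\'os \cite[Corollary 6.4.8]{MR}. We include the argument for our choice of generators.

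\begin{lemma}\label{lem:nilpotent}
The composite of two maps in $\Ph^\infty$ is zero.
\end{lemma}
\begin{proof}
Let $\phi\colon X\to X'$ and $\psi\colon X'\to X''$ lie in $\Ph^\infty$. The proof of Brown representability \cite[proof of Theorem A]{Kr2}, applied to $\Hom(-,X)$, exhibits $X$ as the homotopy colimit of a sequence $0=C_0\to C_1\to\cdots$ whose successive cones are coproducts of objects of $\cG$. So there is a triangle $A\to A\to X\to\Sigma A$ with $A=\coprod_nC_n$.

By induction on $n$, any map out of $C_n$ or $\Sigma C_n$ vanishes when followed by $n$ phantom maps. Hence any map out of $A$ or $\Sigma A$ vanishes when followed by a map in $\Ph^\infty$. It follows that $\phi$ factors through $X\to\Sigma A$, and then that $\psi\phi=0$.
\end{proof}

Now fix a class $\cY$ of $\lambda$-cosumpact objects. Call a map \emph{cophantom} if it is annihilated by $\Hom(-,Y)$ for all $Y\in\cY$. Call it \emph{faithful} if all these functors send it to an injection. Faithful maps are closed under composition. In a triangle $Z\xrightarrow{u}X\xrightarrow{\delta}Q\to\Sigma Z$, the map $u$ is faithful if and only if $\delta$ is cophantom.

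\begin{lemma}\label{lem:one-step}
Every $X\in\cT$ is the target of a faithful phantom map.
\end{lemma}
\begin{proof}
Let $\mu\coloneqq\max(\kappa,\lambda)$. For $J\subseteq\mu$, let $\iota_J\colon X^J\to X^\mu$ be extension by zero. Choose a triangle
\[
\coprod_{J\subseteq\mu,\ |J|<\mu}X^J\xrightarrow{(\iota_J)}X^\mu\xrightarrow{\ c\ }Q\longrightarrow,
\]
put $\delta\coloneqq c\Delta\colon X\to Q$, and let $u\colon Z\to X$ be a fiber of $\delta$.

Let $v\colon Q\to Y$ with $Y\in\cY$. Then $vc=w\,\pr_J$ for some $J$ with $|J|<\lambda$ and some $w\colon X^J\to Y$. But $w=w\,\pr_J\iota_J=vc\,\iota_J=0$. So $v\delta=0$, and $u$ is faithful.

Next let $g\colon G\to X$ with $G\in\cG$ and $\delta g=0$. Then $\Delta g$ lifts to the coproduct, and by (G3) to a sub-coproduct indexed by fewer than $\kappa$ sets $J$. Since $\mu$ is regular, some $i\in\mu$ lies in none of them. Hence $g=\pr_i\Delta g=0$. As $\delta u=0$, this shows that $u$ is phantom.
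\end{proof}

\begin{lemma}\label{lem:infinite-step}
If $\cY$ is countably coperfect, then every $X\in\cT$ is the target of a faithful map in $\Ph^\infty$.
\end{lemma}
\begin{proof}
Iterating Lemma \ref{lem:one-step} gives faithful maps $u_n\colon Z_n\to X$ in $\Ph^n$. Their cones $\delta_n\colon X\to Q_n$ are cophantom. By assumption $\prod_n\delta_n$ is cophantom, and hence so is its composite with the diagonal,
\[
\delta=(\delta_n)_n\colon X\to\prod_nQ_n.
\]
A fiber $u\colon Z\to X$ of $\delta$ is therefore faithful. Since $\delta_nu=0$, it factors through $u_n$ for every $n$, so it lies in $\Ph^\infty$.
\end{proof}

\begin{theorem}\label{thm:triangulated}
Let $\cT$ be well generated, and let $\cY$ be a countably coperfect class of $\lambda$-cosumpact objects. Then every $Y\in\cY$ is zero. In particular, if $\cT^\op$ is well generated, then $\cT=0$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:infinite-step} provides faithful maps $Z'\to Z\to Y$, both in $\Ph^\infty$. Their composite is faithful, and it is zero by Lemma \ref{lem:nilpotent}. Hence $\id_Y=0$.

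If $\cT^\op$ is well generated, take for $\cY$ a set satisfying (G1)--(G3) in $\cT^\op$. By (G2) and (G3) the first part applies to $\cY$, and then $\cT=0$ by (G1).
\end{proof}

\begin{remark}
If $\Ph^n=0$ for some $n$, then Lemma \ref{lem:one-step} suffices and coperfectness is not needed. For spectra, with $\cG$ the finite spectra, one has $\Ph^2=0$ \cite{CS}. So ZFC proves that every $\lambda$-cosumpact spectrum is zero.
\end{remark}

\section{Cosumpactness and strongly compact cardinals}\label{sec:large}

In this section, we construct the counterexample needed for Theorem \ref{intro:large}. Subsection \ref{sub:limits} contains the facts about derived limits, and Subsection \ref{sub:example} the construction. We put $k\coloneqq\mathbb F_2$ and grade its derived $\infty$-category $\cD(k)$ homologically.

Recall that an uncountable regular cardinal $\theta$ is \emph{strongly compact} if every $\theta$-complete filter extends to a $\theta$-complete ultrafilter. We fix such a $\theta$.

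\subsection{Derived limits over $\theta$-directed posets}\label{sub:limits}

Let $D$ be any $\theta$-directed poset. The sets $\up d$ generate a $\theta$-complete filter, so we can choose a countably complete ultrafilter $\cU$ on $D$ containing all of them. For an inverse system $A$ of sets or vector spaces, let $A^\cU$ be the system of ultrapowers $(A_d)^D/\cU$. It contains $A$ through the diagonal.

For a system of $k$-vector spaces, $\lim^sA$ is the cohomology of the usual complex with terms $\prod_{d_0\le\dots\le d_s}A_{d_0}$.

\begin{lemma}\label{lem:efface}
The map $\lim^sA\to\lim^sA^\cU$ is zero for $s>0$.
\end{lemma}
\begin{proof}
Given an $s$-cocycle $c$, let $t(d_0,\dots,d_{s-1})\in A_{d_0}^\cU$ be the class of the function $e\mapsto c(d_0,\dots,d_{s-1},e)$. This function is defined on $\up d_{s-1}\in\cU$. The cocycle identity at $(d_0,\dots,d_s,e)$, for $e\in\up d_s$, says that $c$ is the coboundary of $t$ in $A^\cU$.
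\end{proof}

\begin{lemma}\label{lem:sums}
For inverse systems $(A_i)_{i\in I}$ of $k$-vector spaces over $D$ and all $s\ge0$, the map $\bigoplus_i\lim^sA_i\to\lim^s\bigoplus_iA_i$ is bijective.
\end{lemma}
\begin{proof}
Injectivity is seen by projecting to the summands. We prove surjectivity by induction on $s$, for all families at once. For $s=0$, the supports in $I$ of a compatible family $(x_d)_d$ are finite and increase with $d$. Since countable subsets of $D$ are bounded, their union is finite.

Let $s>0$. The projections define a map $(\bigoplus_iA_i)^\cU\to\prod_iA_i^\cU$, and we claim that it lands in the direct sum. Otherwise, some function $x\colon D\to\bigoplus_iA_{i,d}$ would have $\{e\mid x(e)_i\ne0\}\in\cU$ for infinitely many $i$. By countable completeness, some $x(e)$ would have infinite support, which is absurd.

So the inclusion $\bigoplus_iA_i\to\bigoplus_iA_i^\cU$ factors through $(\bigoplus_iA_i)^\cU$. By Lemma \ref{lem:efface} it is zero on $\lim^s$. Hence the connecting map
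\[
{\lim}^{s-1}\bigoplus_iA_i^\cU/A_i\longrightarrow{\lim}^s\bigoplus_iA_i
\]
is surjective. By induction, each class on the left comes from finitely many summands. By naturality, so does its image.
\end{proof}

For a pointed set $S$, let $\tilde k[S]$ be the vector space with basis $S\setminus\{*\}$. We view its elements as finite subsets of $S\setminus\{*\}$.

\begin{lemma}\label{lem:free}
Let $S$ be an inverse system of pointed sets over $D$. Then $\lim\tilde k[S]\cong\tilde k[\lim S]$, and $\lim^s\tilde k[S]=0$ for $s>0$.
\end{lemma}
\begin{proof}
Finitely many distinct elements of $\lim S$ remain distinct in some $S_d$, so $\tilde k[\lim S]\to\lim\tilde k[S]$ is injective. Let $(x_d)_d\in\lim\tilde k[S]$. For $d\le e$, the set $x_d$ is contained in the image of $x_e$. So $|x_d|$ increases with $d$. Since countable subsets of $D$ are bounded, it is constant on some $\up d$. There the transition maps restrict to bijections between the sets $x_e$, which proves surjectivity.

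By countable completeness, a $D$-indexed family of finite sets has constant size on a set in $\cU$. This gives $\tilde k[S]^\cU\cong\tilde k[S^\cU]$. Writing $S^\cU/S$ for the system of pointed sets obtained by collapsing $S$, we get an exact sequence
\[
0\to\tilde k[S]\to\tilde k[S^\cU]\to\tilde k[S^\cU/S]\to0.
\]
By Lemma \ref{lem:efface}, the connecting map $\lim^{s-1}\tilde k[S^\cU/S]\to\lim^s\tilde k[S]$ is surjective for $s>0$.

An element of $\lim(S^\cU/S)$ other than the base point avoids the base point on some $\up d$. Since $\up d$ is cofinal, it lifts to $\lim S^\cU$. By the first assertion, $\lim\tilde k[S^\cU]\to\lim\tilde k[S^\cU/S]$ is then surjective. So the connecting map vanishes for $s=1$, and $\lim^1\tilde k[S]=0$ for every $S$. The cases $s>1$ follow by induction, applied to $S^\cU/S$.
\end{proof}

\begin{proposition}\label{prop:countable}
For inverse systems $(V_i)_{i\in I}$ over $D$ with values in $\cD(k)$, the map
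\[
\colim_{J\subseteq I\ \mathrm{countable}}\ \lim_D\bigoplus_{i\in J}V_i\longrightarrow\lim_D\bigoplus_{i\in I}V_i
\]
is an equivalence.
\end{proposition}
\begin{proof}
Suppose first that all $V_i$ have homology in degrees $\le n$. We claim that $\bigoplus_i\lim V_i\to\lim\bigoplus_iV_i$ is an equivalence. For systems concentrated in one common degree, this is Lemma \ref{lem:sums}. By fiber sequences, it follows for systems in a common bounded range. So the cofiber of our map is unchanged if we replace all $V_i$ by $\tau_{\le m}V_i$, for any $m\in\mathbb Z$. That cofiber has homology in degrees $\le m+1$, and letting $m\to-\infty$ proves the claim.

In general, put $W_{i,n}\coloneqq\lim_D\tau_{\le n}V_i$. Truncation commutes with direct sums, and Postnikov towers converge in $\cD(k)$. So for every $J\subseteq I$ the claim gives
\[
\lim_D\bigoplus_{i\in J}V_i\simeq\lim_n\lim_D\bigoplus_{i\in J}\tau_{\le n}V_i\simeq\lim_n\bigoplus_{i\in J}W_{i,n}.
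\]
Finally, the countable limit over $n$ commutes with the $\aleph_1$-filtered colimit over countable $J$.
\end{proof}

\subsection{A non-zero $\aleph_1$-cosumpact object}\label{sub:example}

Assume now that the measurable cardinals form a set. Choose $\nu\ge\theta$ above all of them and put $\mu\coloneqq2^\nu$, so that $\mu^{<\theta}=\mu$.

Let $\cA\subseteq\cD(k)$ consist of the complexes whose total homology has dimension at most $\mu$. It is essentially small, stable, and closed under $\theta$-small limits. Hence
\[
\cC\coloneqq\Ind_\theta(\cA^\op)
\]
is presentable and stable (\cite[Theorem 5.5.1.1]{HTT}, \cite[Proposition 1.1.3.6]{HA}). We identify $\cC$ with the $\infty$-category of functors $\cA\to\An$ that preserve $\theta$-small limits \cite[Corollary 5.3.5.4]{HTT}. Limits and $\theta$-filtered colimits in $\cC$ are computed pointwise. The functor
\[
\Phi\colon\cD(k)^\op\to\cC,\qquad V\mapsto\map(V,-)|_\cA,
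\]
extends the Yoneda embedding and sends direct sums to products.

\begin{proposition}\label{prop:isbell}
The functor $\Phi$ is fully faithful.
\end{proposition}
\begin{proof}
Represent $V\in\cD(k)$ by a graded vector space with homogeneous basis $B=\coprod_{n\in\mathbb Z}B_n$. Let $\cP$ be the set of partitions of $B$ into at most $\mu$ blocks, each contained in some $B_n$. Ordered by refinement, $\cP$ is $\theta$-directed because $\mu^{<\theta}=\mu$. For $P\in\cP$, let $P_n$ be the set of blocks in $B_n$, and let $V_P\in\cA$ be the graded vector space with basis $P$. There are compatible surjections $V\to V_P$. We claim that
\[
\colim_{P}\Phi V_P\simeq\Phi V\qquad\text{and}\qquad V\simeq\lim_PV_P.
\]

For the first claim, let $W\in\cA$. The group $\pi_j\map(V,W)$ consists of the degree-preserving functions $B\to H_{*+j}(W)$. Such a function takes at most $\mu$ values, so it factors through some $P$, and does so uniquely.

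For the second, we have $V_P\simeq\prod_n\Sigma^nk[P_n]$ naturally in $P$. Lemma \ref{lem:free}, applied after adding disjoint base points, gives $\lim_PV_P\simeq\prod_n\Sigma^nk[\lim_PP_n]$. An element of $\lim_PP_n$ is a compatible choice of one block from each partition of $B_n$ into at most $\mu$ pieces. This is the same as a $\mu^+$-complete ultrafilter on $B_n$. A non-principal one would produce a measurable cardinal above $\mu$ \cite[Proposition 4.2.7]{CK}. Hence $\lim_PP_n=B_n$, as required.

For any $V'\in\cD(k)$, the two claims and the Yoneda lemma now give
\[
\map_\cC(\Phi V,\Phi V')\simeq\lim_P\map(V',V_P)\simeq\map(V',V).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:example}
The object $Y\coloneqq\Phi k$ of $\cC$ is non-zero and $\aleph_1$-cosumpact.
\end{proposition}
\begin{proof}
It is non-zero by Proposition \ref{prop:isbell}. Let $(X_i)_{i\in I}$ be objects of $\cC$. Write $X_i\simeq\colim_{d\in D_i}\Phi V_{i,d}$, where $D_i$ is a $\theta$-directed poset and $V_i$ is an inverse system in $\cA$ \cite[Section 5.3.1]{HTT}. The poset $D\coloneqq\prod_{i\in I}D_i$ is again $\theta$-directed.

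In $\An$, products distribute over filtered colimits, as one checks on homotopy groups. Moreover, the projection $D\to\prod_{i\in J}D_i$ is cofinal for each $J\subseteq I$. Therefore
\[
\prod_{i\in J}X_i\simeq\colim_{d\in D}\prod_{i\in J}\Phi V_{i,d_i}\simeq\colim_{d\in D}\Phi\Big(\bigoplus_{i\in J}V_{i,d_i}\Big).
\]
By Proposition \ref{prop:isbell}, it follows that
\[
\map_\cC\Big(\prod_{i\in J}X_i,Y\Big)\simeq\map\Big(k,\ \lim_{d\in D^\op}\bigoplus_{i\in J}V_{i,d_i}\Big).
\]
Under this equivalence, projections onto subproducts correspond to inclusions of subsums. Since $k$ is compact in $\cD(k)$, Proposition \ref{prop:countable} shows that every map $\prod_{i\in I}X_i\to Y$ factors through a countable subproduct.
\end{proof}

\begin{theorem}\label{thm:large}
If there is a strongly compact cardinal, then statements \textup{(1)}, \textup{(2)} and \textup{(3)} of Theorem \ref{intro:large} are equivalent.
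\end{theorem}
\begin{proof}
By \cite[Theorem 6.23]{GPR}, statement (1) implies that $\kappa$-cosumpact objects of presentable $\infty$-categories are $(-1)$-truncated. In the stable case they are then zero, so (1) implies (2). Statement (3) is a special case of (2). If (1) fails, then so does (3), by Proposition \ref{prop:example}.
\end{proof}

\begin{remark}\label{rem:consistency}
Let $\theta$ be strongly compact. If there is no inaccessible cardinal above $\theta$, then (1) fails. Otherwise, let $\iota$ be the least one. The level $V_\iota$ of the cumulative hierarchy is then a model of ZFC in which $\theta$ is strongly compact and (1) fails. So the failure of (3) is consistent relative to one strongly compact cardinal. We do not know whether a large cardinal is necessary for this.
\end{remark}

\end{document}
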